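\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\mathfrak q}

\title{\textbf{Removing $N$ bound states with $O(N)$\\ Aharonov--Bohm solenoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A magnetic field is known to prevent bound states in a slightly bent or
slightly deformed waveguide. We treat deformations of any size. There is an
absolute constant $C$ such that every planar Schr\"odinger operator with $N$
negative eigenvalues becomes non-negative after at most $CN$ Aharonov--Bohm
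solenoids of flux one half are inserted. The domain and the potential are
arbitrary. In a waveguide the solenoids also restore the magnetic Hardy
inequality. For curved strips we prove a matching lower bound, so that the least
number of solenoids needed is comparable to the number of bound states.
\end{abstract}

\section{Introduction}

A planar Dirichlet waveguide binds a particle as soon as it is bent \cite{ES},
\cite{DE} or locally widened \cite{BGRS}. At the threshold of the essential
spectrum a strip is effectively one-dimensional, and there is no Hardy inequality
to protect the threshold. A magnetic field can supply one. For the
Aharonov--Bohm potential $A$ with flux $\Phi$ at the origin, Laptev and Weidl
\cite{LW} proved that
\begin{equation}\label{lw}
\dist(\Phi,\Z)^2\int_{\R^2}\frac{|u|^2}{|z|^2}\,dz\le
\int_{\R^2}|(-\ii\nabla+A)u|^2\,dz .
\end{equation}
In fact the inequality holds on each circle about the origin. Ekholm and
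Kova\v r\'{\i}k \cite{EK} obtained its counterpart at the threshold of the
straight strip,
\begin{equation}\label{ek}
c\int_{\R\times(0,\pi)}\frac{|u|^2}{1+x^2}\,dx\,dy\le
\int_{\R\times(0,\pi)}\big(|(-\ii\nabla+A)u|^2-|u|^2\big)\,dx\,dy .
\end{equation}
They concluded that one solenoid, or any non-trivial local field, removes the
bound state of a sufficiently small deformation. See \cite{BEK} and \cite{KR} for
other boundary conditions and for higher dimensions.

This paper asks what is needed when the deformation is not small.
Krej\v ci\v r\'{\i}k and Raymond \cite{KR} showed that a compactly supported field
which vanishes nowhere on the curved part removes all bound states once it is
strong enough. Their result does not relate the required field to the spectrum.
Strength alone is not decisive, since bound states can survive in a strong uniform
field \cite{BLRR}. For several solenoids there are Hardy inequalities and
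eigenvalue bounds in terms of the geometry of a given configuration \cite{B},
\cite{MOR}, \cite{CS}, and the dependence of eigenvalues on the position of a pole
has been studied in \cite{BNNT} and many later papers.

We show that the number of bound states alone controls the number of solenoids
required. In particular, a fixed number of solenoids stabilizes every planar
system with one bound state, whatever its shape, its size and the depth of its
wells. To our knowledge no bound in terms of $N$ alone was known. Note that the
size of the potential cannot be used. For $V\le0$ on the whole plane one has
$\int|V|\le\mathrm{const}\cdot N$, see \cite{GNY}, but a waveguide corresponds to
$V=-1$ on a set of infinite area.

The proof is carried out on planar graphs, where half-integer flux is a choice of
signs on the edges. Signings which create no new extreme eigenvalues are studied in
\cite{BL} and \cite{MSS}. There the number of frustrated cycles is unrestricted,
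whereas here it is the quantity to be estimated. We borrow several ideas. The
spectral embedding and its isotropy are used as in \cite{LOT}. Eigenfunctions whose
squares have constant sum are familiar from extremal metrics \cite{N}. The cutting
of planar graphs follows \cite{LT} and \cite{Ba}, and our cells are a variant of
optimal partitions \cite{CTV}. Lemma \ref{onecell} is a quantitative discrete form
of the sign change argument of \cite{HL}.

The results are collected in Section 2. In Section 3 we construct, by a fixed point
argument, a ground state representation whose weight has total mass $O(N)$. In
Section 4 we find $O(N)$ disjoint cells which control this weight, and we show
that two solenoids or one Dirichlet condition suffice for each cell. This proves
the theorem for graphs. The passage to the continuum is made in Section 5. The
Hardy inequality for waveguides is derived in Section 6, and the lower bound for
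curved strips in Section 7.

\section{The main results}

Let $\Omega\subset\R^2$ be open and let $V\in L^1_{\rm loc}(\Omega)$ be real. The
\emph{index} of a quadratic form is the supremum of the dimensions of the subspaces
on which it is negative definite. Let $N(\Omega,V)$ be the index of
\[
\form[u]=\int_\Omega\big(|\nabla u|^2+V|u|^2\big)\,dz,\qquad u\in C_0^\infty(\Omega).
\]
When $\form$ defines a self-adjoint operator with discrete negative spectrum, this
is the number of negative eigenvalues. A finite set $Z\subset\R^2$ of solenoids of
flux one half is described by
\[
A_Z(z)=\frac12\sum_{a\in Z}\nabla\arg(z-a),\qquad
\form_Z[u]=\int_\Omega\big(|(-\ii\nabla+A_Z)u|^2+V|u|^2\big)\,dz,
\]
where $u\in C_0^\infty(\Omega\setminus Z)$. Solenoids may lie in holes of $\Omega$.

\medskip\noindent{\bf Theorem \ref{main}.} {\em There is an absolute constant $C$
with the following property. If $N=N(\Omega,V)$ is finite, then $\form_Z\ge0$ for
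some set $Z$ with $|Z|\le CN$.}

\medskip
Thus $Ck$ solenoids can lift the ground state energy to the $(k+1)$-st eigenvalue of
the field-free operator (Corollary \ref{eigen}).

By a \emph{waveguide with $\nu$ leads} we mean an open set $\Omega$ which is the union
of a bounded set and $\nu\ge1$ disjoint open half-strips of width $\pi$, whose
unbounded sides belong to $\partial\Omega$. No regularity is assumed. The essential
spectrum of the Dirichlet Laplacian is $[1,\infty)$.

\medskip\noindent{\bf Theorem \ref{hardy}.} {\em Let the Dirichlet Laplacian in a
waveguide with $\nu$ leads have $N$ eigenvalues in $[0,1]$. Then there are a set $Z$
with $|Z|\le C(N+\nu)$ and $c>0$ such that
\[
c\int_\Omega\frac{|u|^2}{1+|z|^2}\,dz\le
\int_\Omega\big(|(-\ii\nabla+A_Z)u|^2-|u|^2\big)\,dz,
\qquad u\in C_0^\infty(\Omega\setminus Z).
\]
The solenoids can be replaced by a smooth compactly supported field $B\ge0$ with
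$\int B=\pi|Z|$.}

\medskip
The linear order cannot be improved.

\medskip\noindent{\bf Theorem \ref{curved}.} {\em For a locally curved strip with $N$
eigenvalues below $1$, the least number of solenoids, of arbitrary fluxes, which
removes the spectrum below $1$ lies between $c(\Theta)N$ and $CN$. Here $\Theta$ is a
pointwise bound on the curvature and its first two derivatives, as in \eqref{theta}.
The length of the curved part does not enter.}

\medskip
For general potentials there is no such lower bound. If $V=-(2|z|)^{-2}$ on
$1<|z|<R$ and $V=0$ elsewhere, then $N(\R^2,V)\to\infty$ as $R\to\infty$, while one
solenoid suffices by \eqref{lw}. The value of $C$ given by our proof is very large,
and we have not tried to optimize it.

\section{A weight adapted to the operator}

Let $G$ be a finite simple graph drawn in the plane without crossings, with vertex
set $X$. A real symmetric matrix $H$ on $\R^X$ is \emph{admissible} if $H_{xy}<0$ for
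every edge $xy$ and $H_{xy}=0$ for distinct non-adjacent $x,y$. The diagonal is
arbitrary. A \emph{signing} $\sigma$ assigns $\sigma_{xy}=\pm1$ to each edge, and
$H^\sigma$ is obtained by replacing $H_{xy}$ with $\sigma_{xy}H_{xy}$ on the edges.
For a weight $m$ on $X$ we write $m(f)=\sum_xm_xf_x$ and $m(S)=\sum_{x\in S}m_x$, and we
call $m(S)$ the mass of $S$.

In this section $G$ is connected and $H$ is admissible with $N\ge1$ non-positive
eigenvalues. We fix $\eta>0$ such that $H$ has no eigenvalue in $(0,\eta]$.

\begin{lemma}\label{weight}
Let $M\ge1$. There are positive functions $\psi,m,\kappa$ on $X$, positive numbers
$c_{xy}$ on the edges and unit vectors $\xi_x$ in a Euclidean space with the following
properties. Put
\[
D_\sigma(f)=\sum_{\text{edges }xy}c_{xy}(f_x-\sigma_{xy}f_y)^2,\qquad
E_\sigma(f)=D_\sigma(f)+\kappa(f^2),
\]
and omit $\sigma$ when $\sigma\equiv1$. Then, for all $f$ and $\sigma$,
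\begin{equation}\label{gsr}
\langle\psi f,H^\sigma\psi f\rangle=ME_\sigma(f)-m(f^2),\qquad
\langle\psi f,(H-\eta)\psi f\rangle=MD(f)-m(f^2).
\end{equation}
Moreover, for all $x\in X$ and all $f$,
\begin{align}
&\textstyle\sum_{y\sim x}c_{xy}|\xi_x-\xi_y|^2\le6m_x,\label{A1}\\
&m(\{y:|\xi_y-\xi_x|\le1\})\le4,\label{A2}\\
&m(f^2)\le E(f)+m(|f|)^2.\label{A3}
\end{align}
\end{lemma}

The point is that $M$ does not appear in \eqref{A1}--\eqref{A3}.

\begin{proof}
Choose a continuous $g:\R\to[0,1]$ with $g=1$ on $(-\infty,M]$ and $g=0$ on
$[2M,\infty)$. For a positive function $W$ on $X$ let $\varphi_j$ be a basis of
solutions of $H\varphi_j=\tau_jW\varphi_j$ with $\langle\varphi_i,W\varphi_j\rangle=\delta_{ij}$.
Put
\[
\Phi_x=\big(g(\tau_j)^{1/2}\varphi_j(x)\big)_j,\qquad\psi_x=|\Phi_x| .
\]
With $K=W^{-1/2}HW^{-1/2}$ we have $\psi_x^2=g(K)_{xx}/W_x$, so $\psi$ depends continuously
on $W$. The lowest $\tau_j$ is non-positive and its eigenvector is strictly positive by
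the Perron--Frobenius theorem. Hence $\psi>0$. With $\xi_x=\Phi_x/\psi_x$ we have
\begin{equation}\label{point}
\psi_x(H\psi)_x+\frac12\sum_{y\sim x}|H_{xy}|\psi_x\psi_y|\xi_x-\xi_y|^2
=\Phi_x\cdot(H\Phi)_x\le2MW_x\psi_x^2 ,
\end{equation}
because $\Phi_x\cdot(H\Phi)_x=W_x\sum_jg(\tau_j)\tau_j\varphi_j(x)^2$.

We look for a zero of the map $F_x(W)=\eta-W_x-(H\psi)_x/\psi_x$ in a cube $[a,b]^X$.
Fix $a<\eta/(2M+1)$. If $W_x=a$, then $F_x>0$ by \eqref{point}. Suppose that $W_x=b$.
Since $1-g(\tau)\le\tau^2$ and $(K^2)_{xx}\le\|H\|^2/(ab)$, we have $\psi_x^2\ge1/(2b)$
for large $b$. Also $\psi_y^2\le1/a$ for all $y$. Thus $F_x\le\eta-b+O(\sqrt b)<0$ for
large $b$. By the Poincar\'e--Miranda theorem $F$ has a zero. For this $W$,
\[
(H+W-\eta)\psi=0 .
\]

Set $m=W\psi^2$, $\kappa=\eta\psi^2/M$ and $c_{xy}=|H_{xy}|\psi_x\psi_y/M$. Expanding the
squares gives $\langle\psi f,(H^\sigma+W-\eta)\psi f\rangle=MD_\sigma(f)$, which is
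\eqref{gsr}. Since $\psi_x(H\psi)_x\ge-m_x$, inequality \eqref{point} yields \eqref{A1}.
For every unit vector $e$,
\begin{equation}\label{iso}
\sum_ym_y(\xi_y\cdot e)^2=\sum_jg(\tau_j)e_j^2\le1 .
\end{equation}
If $|\xi_y-\xi_x|\le1$ then $\xi_y\cdot\xi_x\ge1/2$, so \eqref{A2} follows.

Finally let $f_j=m(f\varphi_j/\psi)$. Then $m(f^2)=\sum f_j^2$ and
$ME(f)=\sum(\tau_j+1)f_j^2$, where all $\tau_j+1\ge0$ because $E\ge0$. The terms with
$\tau_j>M$ contribute at most $E(f)$ to $m(f^2)$. The others contribute at most
$\sum g(\tau_j)f_j^2=|\sum_xm_xf_x\xi_x|^2\le m(|f|)^2$. This proves \eqref{A3}.
\end{proof}

Planarity allows us to cut any set into pieces of bounded mass at small cost. We use
the following fact, see \cite{RS} and \cite{E}. \emph{If $T$ is a rooted spanning tree
of a connected planar graph, then the graph has a tree decomposition in which each
bag is a union of at most three paths of $T$ ending at the root.} Recall that a tree
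decomposition is a family of vertex sets, called bags and indexed by a tree, such
that each edge lies in a bag and the bags containing a given vertex form a non-empty
subtree. To obtain it one triangulates the graph, takes the dual spanning tree on the
triangles, and assigns to each triangle the root paths of its corners.

For any weight $\mu\ge0$ and any $k>0$, one can remove at most $\mu(X)/k$ bags so that all
remaining components have weight at most $k$. Indeed, root the indexing tree. As long
as the remaining weight exceeds $k$, take a lowest node such that the bags in its
subtree carry remaining weight greater than $k$. Remove the bag of this node, and
disregard from then on all vertices in the bags of its subtree. A connected set which
avoids the removed bag and meets the bags under one child is contained in those bags.
This gives the claim.

\begin{lemma}\label{cut}
For $\eps\in(0,1)$ put $R=800/\eps$ and $k(\eps)=3600R/\eps$. For every $S\subset X$ there
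is $\zeta:X\to[0,1]$ such that
\begin{equation}\label{cost}
m(S\cap\{\zeta<1\})+\sum_{x\in S}\sum_{y\sim x}c_{xy}(\zeta_x-\zeta_y)^2\le\eps\,m(S),
\end{equation}
and every connected component of $S\cap\{\zeta>0\}$ has mass at most $k(\eps)$.
\end{lemma}

\begin{proof}
Give the edge $xy$ the length $|\xi_x-\xi_y|\le2$ and let $d$ be the resulting path
pseudometric. Then $|\xi_x-\xi_y|\le d(x,y)$ for all $x,y$, so closed balls of radius $1$
have mass at most $4$. Fix a root, let $r(x)$ be the distance to it, and let $T$ be a
tree of shortest paths to it. By averaging, there is $t\in[0,R)$ such that
\[
S'=\{x\in S:\dist(r(x),t+R\Z)\le4\}
\]
has mass at most $8m(S)/R$. Put $Y_0=\{x:\dist(r(x),t+R\Z)\le1\}$. A connected set
which avoids $Y_0$ lies in one of the slabs $X_j=\{t+jR<r<t+(j+1)R\}$.

Write $k=k(\eps)$. For each $j$ apply the observation above to the restriction of $m$
to $S\cap X_j$, and intersect the removed bags with $X_j$. Let $Y_1$ be the union of
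these intersections over $j$, and put $Y=Y_0\cup Y_1$. Every component of
$S\setminus Y$ has mass at most $k$. The set $Y_1$ consists of at most $3m(S)/k$
intersections of a root path with a slab. The $\frac12$-neighbourhood of one such
intersection is covered by $2R+1$ balls of radius $1$, and so has mass at most $12R$.
Therefore
\[
Y^*=S'\cup\{x:d(x,Y_1)\le\tfrac12\}\quad\text{satisfies}\quad
m(Y^*)\le\Big(\frac8R+\frac{36R}k\Big)m(S)=\frac\eps{50}\,m(S).
\]

Let $\zeta=\min\{1,2d(\cdot,Y)\}$. Then $S\cap\{\zeta<1\}\subset Y^*$. If $x\in S$,
$y\sim x$ and $\zeta_x\ne\zeta_y$, then $x$ or $y$ belongs to $Y^*$. Since
$|\zeta_x-\zeta_y|\le2|\xi_x-\xi_y|$, the double sum in \eqref{cost} is at most
$48m(Y^*)$ by \eqref{A1}. This proves \eqref{cost}.
\end{proof}

\begin{corollary}\label{mass}
We have $m(X)\le2kN$, where $k=k(1/(4M))$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{cut} with $S=X$ and $\eps=1/(4M)$. Let $\zeta_l$ be the restrictions of
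$\zeta$ to the components of $\{\zeta>0\}$. Then
\[
\sum_l\big(m(\zeta_l^2)-MD(\zeta_l)\big)=m(\zeta^2)-MD(\zeta)\ge(1-\eps-M\eps)m(X)\ge\tfrac12m(X).
\]
Each term is at most $k$, so at least $m(X)/(2k)$ terms are positive. The supports of
the $\zeta_l$ are disjoint and non-adjacent. By \eqref{gsr} the corresponding functions
$\psi\zeta_l$ span a space on which $H-\eta$ is negative definite. Its dimension is at
most $N$.
\end{proof}

\section{Stability on planar graphs}

Let $Z$ be a finite set of points of the plane which do not lie on $G$. A signing
\emph{has flux $Z$} if its product along each cycle equals $(-1)^n$, where $n$ is the
number of points of $Z$ inside the cycle. Two signings with the same products along
all cycles are gauge equivalent, that is, $\sigma'_{xy}=t_xt_y\sigma_{xy}$ for some
$t:X\to\{\pm1\}$.

\begin{theorem}\label{graph}
There is an absolute constant $C$ with the following property. Let $H$ be an admissible
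matrix on a finite plane graph, with $N$ non-positive eigenvalues. Then there are
$P\subset X$ and $Z$ with $|P|+|Z|\le CN$ such that $\langle u,H^\sigma u\rangle\ge0$
whenever $\sigma$ has flux $Z$ and $u=0$ on $P$.
\end{theorem}

\subsection{A single cell}

We first treat a graph with a spectral gap.

\begin{lemma}\label{onecell}
Consider a finite connected plane graph with vertex set $U$, a probability measure $\mu$
on $U$, and forms $\mathcal D_\sigma(f)=\sum a_{xy}(f_x-\sigma_{xy}f_y)^2$ with positive
edge weights. Assume that
\begin{equation}\label{poinc}
\min_{s\in\R}\mu((f-s)^2)\le\mathcal D(f)\qquad\text{for all }f .
\end{equation}
Put $\delta=1/200$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is a vertex $v$ such that $\mathcal D(f)\ge\delta\mu(f^2)$ whenever $f_v=0$.
\item[(b)] There are two distinct faces such that $\mathcal D_\sigma(f)\ge\delta\mu(f^2)$ for
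all $f$, where the flux of $\sigma$ consists of one point in each of them.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that both fail. Then $U$ has at least two vertices. Call $u$ \emph{low} for
$\sigma$ if $\mu(u^2)=1$ and $\mathcal D_\sigma(u)<\delta$. In that case
$\mathcal D(|u|)<\delta$. By \eqref{poinc}, $|u|$ has variance less than $\delta$ and mean
greater than $3/4$, so that
\begin{equation}\label{cheb}
\mu(\{|u|<\tfrac12\})\le16\delta .
\end{equation}
For each vertex $v$ there is $p_v\ge0$ which is low for the trivial signing and vanishes
at $v$. In particular $\mu(\{v\})\le16\delta$.

\emph{Claim.} Let $u,u'$ be low for signings $\sigma,\sigma'$ which agree on all edges not
containing a vertex $v$. Then $uu'$ has a constant non-zero sign outside a set of measure
at most $60\delta$.

To see this put $w=\sgn(uu')\min\{|u|,|u'|,p_v\}$. On an edge with $w_xw_y\ge0$, the
increment $|w_x-w_y|$ is at most the largest increment of $|u|$, $|u'|$ and $p_v$. An edge
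with $w_xw_y<0$ does not contain $v$. On it one of $\sigma_{xy}u_xu_y$ and
$\sigma'_{xy}u'_xu'_y$ is negative, say the first, and then
$|w_x-w_y|\le|u_x|+|u_y|=|u_x-\sigma_{xy}u_y|$. Hence $\mathcal D(w)<3\delta$, and
$\mu((w-s)^2)<3\delta$ for some $s$. If, say, $s\ge0$, then
$\mu(\{w\le-\frac12\})\le12\delta$. Also $\mu(\{|w|<\frac12\})\le48\delta$ by
\eqref{cheb}. The claim follows.

Denote the sign in the claim by $[u,u']$. Since $180\delta<1$, it is unique, and
\begin{equation}\label{cocycle}
[u,u'][u',u'']=[u,u'']
\end{equation}
for three low functions whose signings agree on the edges not containing $v$.

Fix a face $F_*$ and a vertex $o$. For each face $F\ne F_*$ choose a signing $\sigma_F$
with flux in $F_*$ and $F$, and a function $u_F$ which is low for it. Put
$\sigma_{F_*}=1$ and $u_{F_*}=1$. Let $e$ be an edge, let $F,F'$ be the faces on its two
sides, and let $\iota_e$ be the signing which equals $-1$ on $e$ only. A cycle separates
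$F$ from $F'$ exactly when it contains $e$. So there is a unique $t_e:U\to\{\pm1\}$ with
\[
(\sigma_F\sigma_{F'}\iota_e)_{xy}=t_e(x)t_e(y),\qquad t_e(o)=1 .
\]
The function $t_eu_{F'}$ is low for $\sigma_F\iota_e$. Define $s_e=[u_F,t_eu_{F'}]$. This is
the prevailing sign of $t_eu_Fu_{F'}$, so it depends on $e$ only.

Let $e_1,\dots,e_d$ be the edges at a vertex $v$ in cyclic order, with $e_i$ lying between
faces $F_{i-1}$ and $F_i$, where $F_d=F_0$. The function
$u_i=t_{e_1}\cdots t_{e_i}u_{F_i}$ is low for $\sigma_{F_0}\iota_{e_1}\cdots\iota_{e_i}$,
and $[u_{i-1},u_i]=s_{e_i}$. By \eqref{cocycle},
\[
s_{e_1}\cdots s_{e_d}=[u_0,u_d].
\]
Now $u_0u_d=u_{F_0}^2\,t$ with $t=t_{e_1}\cdots t_{e_d}$. The function $t$ changes sign
exactly across the edges at $v$, and $t(o)=1$. Thus on $U\setminus\{v\}$ it equals $1$ if
$v\ne o$ and $-1$ if $v=o$. Since $\mu(\{v\})\le16\delta$, the product
$\prod_{e\ni v}s_e$ equals $1$ for $v\ne o$ and $-1$ for $v=o$. In the product over all $v$
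each $s_e$ occurs twice. This is a contradiction.
\end{proof}

\subsection{A family of cells}

We return to the setting of Section 3 and fix the absolute constants
\[
\eps_0=2^{-12},\quad k_0=k(\eps_0),\quad\beta=\frac1{640k_0},\quad
n_0=\lceil2/\beta\rceil,\quad c_1=12+\frac{96n_0^2}\beta .
\]
Put $b(\chi)=\frac14m(\chi^2)-E(\chi)$. Among all finite families of non-zero functions
$\chi_i:X\to[0,1]$ with pairwise disjoint supports $U_i$, choose one which maximizes
\begin{equation}\label{J}
\sum_i\big(b(\chi_i)-\beta\,m(U_i)^2\big).
\end{equation}
The empty family is allowed. A maximizer exists, since there are finitely many choices of
supports, $b$ is continuous, and shrinking a support decreases the penalty. We call the
sets $U_i$ \emph{cells}.

Each cell is connected, because splitting it into components would increase \eqref{J}.
Each term in \eqref{J} is non-negative, so $E(\chi_i)\le\frac14m(\chi_i^2)$. Since
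$m(\chi_i)^2\le m(U_i)m(\chi_i^2)$, inequality \eqref{A3} gives
\begin{equation}\label{big}
m(U_i)\ge\tfrac34 .
\end{equation}

Let $L$ be the matrix of the form $E$ and put
$\omega_i=\chi_i(\frac14m\chi_i-L\chi_i)$. By maximality $\omega_i=0$ where $\chi_i<1$, and
$\omega_i\ge0$ where $\chi_i=1$. At the latter points $L\chi_i\ge0$. Hence
\begin{equation}\label{omega}
0\le\omega_i\le\tfrac14\mu_i,\qquad\text{where }\mu_i=\chi_i^2m .
\end{equation}
Define
\[
D^i_\sigma(f)=\sum_{\text{edges }xy}c_{xy}\chi_i(x)\chi_i(y)(f_x-\sigma_{xy}f_y)^2 .
\]
Then $\sum_iD^i_\sigma\le D_\sigma$, and expanding the squares shows that
\begin{equation}\label{bf}
b(\chi_if)=\omega_i(f^2)-D^i(f)\qquad\text{for all }f .
\end{equation}

\begin{lemma}\label{gap}
For every $i$ and every $f$ on $U_i$ we have $\min_s\mu_i((f-s)^2)\le c_1D^i(f)$.
\end{lemma}

\begin{proof}
Write $\chi,U,\mu$ for $\chi_i,U_i,\mu_i$. If $f$ is supported in a subset of $U$ of mass
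at most $1/4$, then \eqref{A3} and \eqref{bf} give
$\mu(f^2)\le E(\chi f)+\frac14\mu(f^2)\le D^i(f)+\frac12\mu(f^2)$. So for such $f$
\begin{equation}\label{small}
\mu(f^2)\le2D^i(f).
\end{equation}

For general $f$ let $s_+$ be the least value of $f$ with $m(\{f>s_+\})\le1/4$, and let
$s_-$ be the greatest value with $m(\{f<s_-\})\le1/4$. All level sets are taken in $U$.
By \eqref{big} we have $s_-\le s_+$, and both $\{f\ge s_+\}$ and $\{f\le s_-\}$ have mass
greater than $1/4$. We claim that
\begin{equation}\label{spread}
m(U)(s_+-s_-)^2\le32n_0^2\beta^{-1}D^i(f).
\end{equation}
We may assume that $s_-=0$ and $s_+=1$. Among the $n_0$ equal open subintervals of $(0,1)$
there is one whose preimage has mass at most $m(U)/n_0$. Let $t$ be its midpoint and put
$F_\pm=\min\{1,2n_0(f-t)_\pm\}$. Replace $\chi$ by the two functions $\chi F_\pm$. Their
supports are disjoint and each has mass at most $m(U)-1/4$. The penalty in \eqref{J}
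therefore drops by at least $\beta m(U)/4$. By \eqref{omega} and \eqref{bf}, the sum of
the values of $b$ drops by at most
\[
\frac{m(U)}{4n_0}+4n_0^2D^i(f)\le\frac{\beta m(U)}8+4n_0^2D^i(f).
\]
Maximality now implies \eqref{spread}. Finally
$|f-s_-|\le(f-s_+)_++(s_+-s_-)+(s_--f)_+$. Apply \eqref{small} to the first and last terms
and \eqref{spread} to the middle one.
\end{proof}

The cells need not cover $X$. The next lemma shows that no function of low energy can
avoid them.

\begin{lemma}\label{dom}
Put $\bar\mu=\sum_i\mu_i$. Then $\eps_0\,m(f^2)\le E(f)+\bar\mu(f^2)$ for all $f\ge0$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $f$. For $s>0$ let $S_s=\{f>s\}$ and
$F_s=\min\{1,(f/s-1)_+\}$. On an edge with $f_x\ge f_y$,
\[
(F_s(x)-F_s(y))^2\le\frac{f_x-f_y}{s^2}\int_{f_y}^{f_x}\mathbf 1_{[s,2s]}(t)\,dt .
\]
Hence $\int_0^\infty D(F_s)\,s\,ds\le D(f)\log2$ and
$\int_0^\infty D(F_{2s})\,s\,ds\le\frac14D(f)\log2$. Put
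\[
\Lambda(s)=D(F_s)+D(F_{2s})+(\kappa+\bar\mu+\eps_0m)(S_s).
\]
Then
\[
\int_0^\infty\Lambda(s)\,s\,ds\le E(f)+\bar\mu(f^2)+\tfrac12\eps_0m(f^2)<2\eps_0m(f^2)
=64\eps_0\int_0^\infty m(\{f\ge4s\})\,s\,ds .
\]
So there is $s$ with $\Lambda(s)<64\eps_0a$, where $a=m(\{f\ge4s\})>0$. In particular
$m(S_s)\le64a$.

Take $\zeta$ from Lemma \ref{cut} for the set $S_s$ and $\eps=\eps_0$, and put
$\theta=F_{2s}\zeta$. By \eqref{cost},
\[
m(\theta^2)\ge a-64\eps_0a,\qquad
E(\theta)\le\kappa(S_s)+2D(F_{2s})+2\eps_0m(S_s)\le256\eps_0a .
\]
Form a new family as follows. Replace each $\chi_i$ by $\chi_i(1-F_s)$, discarding zero
functions, and add the restrictions of $\theta$ to the components of its support. The
supports are disjoint, since $F_s=1$ on $\supp\theta$.

The penalties of the old cells do not increase. By \eqref{omega} and \eqref{bf}, their
values of $b$ drop in total by at most $\frac14\bar\mu(S_s)+D(F_s)\le64\eps_0a$. The new
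cells contribute $b(\theta)$. Each has mass at most $k_0$, so their total penalty is at most
$\beta k_0m(S_s)\le a/10$. Thus \eqref{J} increases by at least
\[
a\big(\tfrac14-336\eps_0-\tfrac1{10}\big)>0,
\]
which is impossible.
\end{proof}

Now the theorem can be assembled.

\begin{proof}[Proof of Theorem \ref{graph}]
Put $M=(1+200c_1)/\eps_0$. On a component of $G$ where $H\ge0$ nothing needs to be done,
since $\langle u,H^\sigma u\rangle\ge\langle|u|,H|u|\rangle$. On each other component apply
Lemma \ref{weight} with this $M$ and construct the cells. By \eqref{big} and Corollary
\ref{mass}, there are at most $\frac83k(1/(4M))N$ cells in all.

By Lemma \ref{gap}, we may apply Lemma \ref{onecell} to the plane graph induced on $U_i$,
with the measure $\mu_i/\mu_i(U_i)$ and the forms $c_1D^i_\sigma/\mu_i(U_i)$. In case (a),
put the vertex $v$ into $P$. In case (b), put one point from each of the two faces into $Z$.
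We choose these points distinct, off $G$, and so close to vertices of $U_i$ that each is
joined to $U_i$ by an arc meeting $G$ only at its endpoint. Then $|P|+|Z|\le CN$ with
$C=6k(1/(4M))$.

The graph on $U_i$ together with its two arcs is connected and disjoint from every cycle in
another cell. Such a cycle therefore encloses both of the points belonging to $U_i$ or
neither. Let $\sigma$ have flux $Z$. On each cell, $\sigma$ is then gauge equivalent to the
trivial signing in case (a), and to the signing of Lemma \ref{onecell} in case (b). If $f$
vanishes on $P$, we obtain
\[
\mu_i(f^2)\le200c_1D^i_\sigma(f)\qquad\text{for every }i .
\]
Sum over the cells of one component and apply Lemma \ref{dom} to $|f|$. This gives
\[
\eps_0m(f^2)\le E(|f|)+200c_1D_\sigma(f)\le(1+200c_1)E_\sigma(f).
\]
Hence $m(f^2)\le ME_\sigma(f)$, and $\langle\psi f,H^\sigma\psi f\rangle\ge0$ by \eqref{gsr}.
\end{proof}

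\section{Solenoids in a planar domain}

Theorem \ref{graph} is uniform in the graph, so we can apply it to finer and finer
lattices. The Dirichlet conditions on $P$ disappear in the limit, because points have zero
capacity in the plane.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be open, let $V\in L^1_{\rm loc}(\Omega)$ be real, and let
$N=N(\Omega,V)<\infty$. Then there is $Z\subset\R^2$ with $|Z|\le CN$ such that
$\form_Z\ge0$ on $C_0^\infty(\Omega\setminus Z)$. Here $C$ is the constant of Theorem
\ref{graph}.
\end{theorem}

\begin{proof}
For $j\in\mathbb N$ put $h=1/(2j)$, $V_j=\max\{V,-j\}$ and
\[
X_j=\{x\in h\Z^2:|x|\le j,\ \dist(x,\R^2\setminus\Omega)>2h\}.
\]
Let $G_j$ be the nearest-neighbour graph on $X_j$. Extend functions on $X_j$ by zero to
$h\Z^2$, and let $Iu$ be the piecewise linear interpolation on the triangles obtained by
cutting the lattice squares along parallel diagonals. Define
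\[
q_j[u]=\Big(1+\frac1j\Big)\sum_{\text{edges of }h\Z^2}(u_x-u_y)^2+\int_\Omega V_j\,I(u^2)\,dz .
\]
The matrix of $q_j$ is admissible on $G_j$. The sum equals $\int|\nabla Iu|^2$, and
$0\le I(u^2)-(Iu)^2\le2h^2|\nabla Iu|^2$. As $2jh^2<1/j$, it follows that
$q_j[u]>\form[Iu]$ for $u\ne0$. The functions $Iu$ are Lipschitz with compact support in
$\Omega$ and can be mollified. Hence $q_j$ has at most $N$ non-positive eigenvalues.

Let $P_j,Z_j$ be given by Theorem \ref{graph}. The product of the phases
$\exp(\ii\int_x^yA_{Z_j})$ along a cycle is $(-1)^n$, where $n$ is the number of enclosed
points of $Z_j$. These phases are therefore gauge equivalent to a signing with flux $Z_j$.
Let $u$ be a complex function on $X_j$ which vanishes on $P_j$ and at the vertices having a
neighbour outside $X_j$. Then
\begin{equation}\label{peierls}
\Big(1+\frac1j\Big)\sum_{\text{edges of }G_j}\big|u_x-e^{\ii\int_x^yA_{Z_j}}u_y\big|^2
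+\int_\Omega V_j\,I(|u|^2)\,dz\ge0 .
\end{equation}

Pass to a subsequence along which $|P_j|$ and $|Z_j|$ are constant and each of their points,
suitably numbered, converges in $\R^2\cup\{\infty\}$. Let $\Sigma$ be the set of finite
limits. Let $Z\subset\Sigma$ consist of those which are limits of an odd number of points of
$Z_j$. Then $|Z|\le CN$. The potentials $A_{Z_j}$ converge in
$C^1_{\rm loc}(\R^2\setminus\Sigma)$ to a potential $A$ which differs from $A_Z$ by integer
fluxes at points of $\Sigma$. Hence $A$ and $A_Z$ are gauge equivalent on
$\R^2\setminus\Sigma$.

If $u\in C_0^\infty(\Omega\setminus\Sigma)$, then \eqref{peierls} applies to its restriction
to the lattice for large $j$. The first term is a Riemann sum up to an error $o(1)$, and
dominated convergence applies to the second. In the limit,
$\int(|(-\ii\nabla+A)u|^2+V|u|^2)\ge0$. Thus $\form_Z\ge0$ on
$C_0^\infty(\Omega\setminus\Sigma)$. The potential $A_Z$ is smooth near the points of
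$\Sigma\setminus Z$. A logarithmic cut-off at these points extends the inequality to
$C_0^\infty(\Omega\setminus Z)$.
\end{proof}

\begin{corollary}\label{eigen}
Let $\form$ be bounded below, with min-max values $\lambda_1\le\lambda_2\le\dots$. For each
$k\ge1$ there is $Z$ with $|Z|\le Ck$ such that $\form_Z[u]\ge\lambda_{k+1}\|u\|^2$ for all
$u\in C_0^\infty(\Omega\setminus Z)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $V-\lambda_{k+1}$, for which the index is at most $k$.
\end{proof}

Half-integer flux corresponds to odd functions on the double cover branched over $Z$, see
\cite{HHOO}. The corollary therefore provides a double cover with at most $Ck$ finite branch
points and no new spectrum below $\lambda_{k+1}$.

\section{A Hardy-type inequality in waveguides}

Fix a radial function $0\le\phi\in C_0^\infty(\R^2)$ supported in the unit disc, with
$\int\phi=1$. For a finite set $Z$ put $B_\delta(z)=\pi\delta^{-2}\sum_{a\in Z}\phi((z-a)/\delta)$.
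This field has a smooth vector potential $A_\delta$ which equals $A_Z$ outside the discs of
radius $\delta$ about the points of $Z$. Write $w(z)=(1+|z|^2)^{-1}$.

\begin{theorem}\label{hardy}
Let $\Omega$ be a waveguide with $\nu$ leads whose Dirichlet Laplacian has $N$ eigenvalues in
$[0,1]$, counted with multiplicity. There are $Z$ with $|Z|\le C(N+\nu)$ and $c>0$ such that
\begin{equation}\label{H}
c\int_\Omega w|u|^2\,dz\le\int_\Omega\big(|(-\ii\nabla+A)u|^2-|u|^2\big)\,dz
\end{equation}
holds for $A=A_Z$ and $u\in C_0^\infty(\Omega\setminus Z)$. It also holds for $A=A_\delta$
and $u\in C_0^\infty(\Omega)$ when $\delta$ is small enough.
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{H} by $Q_A[u]$, and by $Q[u]$ when $A=0$. Use coordinates
$(x,y)\in(0,\infty)\times(0,\pi)$ in each lead. Let $\Omega_0$ be the part of $\Omega$ outside
the leads, and let $\Omega_1$ be the union of their pieces $x<1$. Let $\mathcal H$ be the
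completion of $C_0^\infty(\Omega)$ in the norm
\[
\|u\|_{\mathcal H}^2=Q[u]+2\int_{\Omega_0}|u|^2+\int_{\Omega_1}|u|^2 .
\]
In a lead write $u=u_1(x)\sin y+u^\perp$, with $u^\perp$ orthogonal to $\sin y$ for each $x$.
The contribution of this lead to $Q$ is at least $\int(|u_x|^2+3|u^\perp|^2)$. Hence the norm
controls the $H^1$ norm on bounded sets. By the one-dimensional Hardy inequality it also controls
$\int w|u|^2$. By Rellich's theorem, applied to the extensions by zero, $Q$ is a compact
perturbation of $\|\cdot\|_{\mathcal H}^2$. So $Q$ is coercive on a subspace whose codimension
is the index of $Q$ plus the dimension of its kernel.

The index is the number of eigenvalues below $1$. An element of the kernel solves
$-\Delta u=u$. In each lead $u_1$ is then affine with square integrable derivative, and hence
constant. If these $\nu$ constants vanish, then $u\in H_0^1(\Omega)$ belongs to the eigenspace
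of the eigenvalue $1$. The codimension is thus at most $N+\nu$. Consequently
$N(\Omega,-1-cw)\le N+\nu$ for small $c>0$, and Theorem \ref{main} gives \eqref{H} for $A_Z$.

We turn to $A_\delta$. Let $r=\dist(z,Z)$, and fix $\rho\le1$ such that the discs of radius
$2\rho$ about the points of $Z$ are disjoint. Use the IMS localization formula, with
\eqref{lw} on the circles in these discs and with $Q_{A_Z}\ge0$ for the outer part. This gives
\[
Q_{A_Z}[v]\ge\frac14\int_{r<\rho}\frac{|v|^2}{r^2}-\mathrm{const}\int_{r<2\rho}|v|^2 .
\]
Take a convex combination with \eqref{H}. After decreasing $c$, so that also $c\le1/8$, we get
\[
Q_{A_Z}[v]\ge c\int w|v|^2+c\int_{r<\rho}\frac{|v|^2}{r^2}.
\]
Now let $v$ be supported in $\{r\le\rho\}$ and let $\delta<\rho$. Estimate half of the kinetic
energy by \eqref{lw} on the circles with $r>\delta$. Estimate the other half by the diamagnetic
inequality and the first Dirichlet eigenvalue of the disc, which exceeds $4$. Then
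\[
Q_{A_\delta}[v]\ge\frac18\int_{r>\delta}\frac{|v|^2}{r^2}+\int|v|^2 .
\]
Let $\theta=0$ for $r\le\delta$, let $\theta=\pi/2$ for $r\ge\rho$, and let $\theta$ be linear in
$\log r$ in between. Apply the last two estimates to $u\sin\theta$ and $u\cos\theta$
respectively. The IMS formula yields
\[
Q_{A_\delta}[u]\ge c\int w|u|^2+\Big(c-\frac{\pi^2}{4\log^2(\rho/\delta)}\Big)
\int_{\delta<r<\rho}\frac{|u|^2}{r^2}.
\]
The bracket is positive for small $\delta$.
\end{proof}

\section{Locally curved waveguides}

Let $\Omega$ be a curved strip of width $\pi$ without self-intersections, one of whose boundary
curves has signed curvature $\gamma\in C_0^2(\R)$. In the usual coordinates
$(x,y)\in\R\times(0,\pi)$ the form with $V=-1$ becomes
\[
Q[u]=\int\big(J^{-1}|u_x|^2+J|u_y|^2-J|u|^2\big)\,dx\,dy,\qquad J=1+y\gamma(x).
\]
Let $\Theta\ge1$ be such that
\begin{equation}\label{theta}
|\gamma|+|\gamma'|+|\gamma''|\le\Theta,\qquad1+\pi\gamma\ge1/\Theta .
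\end{equation}

\begin{theorem}\label{curved}
Let $N$ be the number of eigenvalues of the Dirichlet Laplacian in $\Omega$ below $1$. Let $n$
be the least number of Aharonov--Bohm solenoids, with arbitrary positions and fluxes, for which
the magnetic Dirichlet Laplacian has no spectrum below $1$. Then
\[
c(\Theta)N\le n\le CN,
\]
where $c(\Theta)>0$ depends on $\Theta$ only.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{main}. In the proof of the lower bound, the positive constants
$c_2,\dots,c_5$ depend on $\Theta$ only. Take $n$ solenoids which remove the spectrum below $1$,
and let $x_l$ be the abscissas of those lying in $\Omega$. The set
\[
\mathcal I=\bigcup_l\,[\lfloor x_l\rfloor-2,\lfloor x_l\rfloor+3]
\]
consists of at most $5n$ unit intervals. Choose an $N$-dimensional space of real test functions
on which $Q$ is negative definite. Choose an integer $\ell$ such that $\mathcal I\subset(-\ell,\ell)$
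and these functions are supported in $|x|<\ell$.

Let $(\alpha,\alpha')$ be a component of $(-\ell,\ell)\setminus\mathcal I$. The block
$(\alpha-2,\alpha'+2)\times(0,\pi)$ is simply connected and contains no solenoid. The vector
potential is a pure gauge there, so $Q\ge0$ on test functions in the block. Let $h>0$ be the
first Dirichlet eigenfunction of $Q$ in the block, with respect to the weight $J$. Its eigenvalue
lies in $[0,c_2]$.

The Harnack inequality and the Carleson estimate \cite{CFMS} give $h\le c_3h(\alpha,\pi/2)$ for
$|x-\alpha|\le1$. By the boundary Schauder estimates \cite{GT}, the second derivatives of $h$ on
$x=\alpha$ are bounded by a constant times $h(\alpha,\pi/2)$. Since $h_x$ vanishes for $y=0$ and
$y=\pi$, the function $|h_x(\alpha,y)|$ is at most a constant times $h(\alpha,\pi/2)\,y(\pi-y)$.
The Harnack inequality and Hopf's barrier bound $h(\alpha,y)$ from below by a constant times the
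same quantity. The same holds at $\alpha'$. Therefore $J^{-1}|h_x|\le c_4h$ for $x=\alpha$ and
$x=\alpha'$. The ground state substitution gives, for real test functions $u$,
\begin{align*}
\int_\alpha^{\alpha'}\!\!\int_0^\pi\big(J^{-1}u_x^2+Ju_y^2-Ju^2\big)\,dy\,dx
&\ge\Big[\int_0^\pi\frac{h_x}{Jh}\,u^2\,dy\Big]_{x=\alpha}^{x=\alpha'}\\
&\ge-c_4\int_0^\pi\big(u(\alpha,y)^2+u(\alpha',y)^2\big)\,dy .
\end{align*}

Sum over the components. On the chosen space, $Q$ is bounded below by a sum of at most $5n$ forms,
one for each unit interval of $\mathcal I$. Each is the part of $Q$ over that interval, minus $c_4$
times the integral of $u^2$ over the two end sections. By the trace inequality and comparison with
the Neumann Laplacian on a fixed rectangle, each has index at most $c_5$. Hence $N\le5c_5n$.
\end{proof}

For fixed $\Theta$ the number $N$ can be arbitrarily large. It suffices to repeat one small
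S-shaped bend at large distances, since each copy carries a bound state \cite{DE}. The order $N$ in
Theorems \ref{main} and \ref{hardy} is therefore optimal.

\end{document}
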